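\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cat}{\mathcal{C}at_\infty}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CoAlg}{\mathrm{CoAlg}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\LCoMod}{\mathrm{LCoMod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Nat}{\mathrm{Nat}}

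\begin{document}

\title{On Tensor Products of Comodules and Modules over Bialgebras in $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Beardsley's theorem that comodules over a bialgebra in an $\E_n$-monoidal $\infty$-category can be tensored coherently in the ambient category. The comodules over all tensor powers of the bialgebra form a monoidal $\infty$-category for formal reasons. Inverting the morphisms that are equivalences on underlying objects turns it into the $\infty$-category of comodules over the bialgebra itself. Change of coalgebras is needed only for this identification, in which the monoidal structure plays no part. We also obtain the usual formula for the coaction on a tensor product, and the corresponding results for modules.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the following theorem of Beardsley \cite[3.18, 3.19]{Bea}. Let $\C$ be an $\E_n$-monoidal $\infty$-category, and let $H$ be a bialgebra in $\C$ with an $\E_j$-comultiplication and an $\E_k$-multiplication, where $j,k\geq 1$ and $j+k\leq n$. Then $\LCoMod_H(\C)$ is $\E_k$-monoidal, $\LMod_H(\C)$ is $\E_j$-monoidal, and the forgetful functors to $\C$ preserve these structures (Theorem \ref{thm:main} and Corollary \ref{cor:modules}). No limits or colimits in $\C$ are required.

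Two $H$-comodules are tensored in two steps,
\[
M\otimes N\longrightarrow (H\otimes H)\otimes(M\otimes N)\longrightarrow H\otimes (M\otimes N).
\]
The first makes $M\otimes N$ a comodule over $H\otimes H$, and the second corestricts along the multiplication. The first step is coherent for formal reasons, so the work lies in the second. Beardsley, following a sketch by Haugseng, uses the gluing criterion \cite[A.1.8]{HMS} to show that $\LCoMod(\C)^\otimes\to\CoAlg(\C)^\otimes$ is a cocartesian fibration, and pulls it back along $H$. Ramzi isolates the general form of that argument in \cite[1.4]{Ram}. Raksit \cite[2.2.1]{Rak}, in the symmetric monoidal case, makes comodules a product-preserving functor of the pair consisting of a monoidal $\infty$-category and a coalgebra in it. Johnson-Freyd and Reutter \cite{JFR} make them a lax monoidal functor of the coalgebra, by monoidal straightening. There are also theorems in more general settings: Heine \cite{Hei} treats oplax monoidal monads by constructing Eilenberg--Moore objects in an $(\infty,2)$-category, and Torii \cite{Tor} treats duoidal $\infty$-categories using two-variable fibrations.

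In Section \ref{sec:coalgebra} we postpone the second step instead. Let $\R$ be the $\infty$-category of comodules over the powers $H^{\otimes m}$, $m\geq0$. It is a pullback of $\E_k$-monoidal functors, so it is $\E_k$-monoidal. Inverting the morphisms that become equivalences in $\C$ preserves this structure, because localization commutes with finite products (Lemma \ref{lem:localize}). It remains to see that the localization is $\LCoMod_H(\C)$. This is a statement about bare $\infty$-categories, and it follows from a single adjunction (Lemma \ref{lem:fiber}).

Thus we never have to make corestriction coherent with tensor products. There is no gluing of fibrations, no straightening of the comodule fibration, and no $(\infty,2)$-category theory. Nor is there a separate argument for the forgetful functor, which is monoidal by construction. In exchange we use the familiar description of an algebra as a monoidal functor out of an envelope. This and the two other results we need are stated in Section \ref{sec:background}. From \cite{Bea} we take only the definitions.

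The ingredients are standard. The $\infty$-category of pairs $(A,M)$ is used as in \cite{Bea}, and Lemma \ref{lem:localize} is a form of monoidal Dwyer--Kan localization \cite[4.1.7.4]{HA}, \cite{Hin}. Lemma \ref{lem:fiber} is an easy case of the description of colimits of $\infty$-categories as localizations \cite[\S3.3.4]{HTT}. From that viewpoint the proof is related to the theorem that colimits of lax monoidal functors are algebras \cite[2.8]{ACB}. What we contribute is the combination, which we have not seen applied to this theorem.

Finally, passing from comodules to modules requires exchanging algebras in coalgebras with coalgebras in algebras. This exchange is known (see \cite[\S3]{Tor}). In Appendix \ref{app} we derive it by currying. The theorem on comodules does not depend on it.

\section{Background}\label{sec:background}

Our references for $\infty$-categories and $\infty$-operads are \cite{HTT,HA}. We take $\Cat$ in a universe large enough to contain the $\infty$-categories under discussion. The index of $\E_k$ may be any $1\leq k\leq\infty$, and ``monoidal'' alone means $\E_1$-monoidal.

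An \emph{$\E_k$-monoid} in an $\infty$-category with finite products is a functor $Y$ from $\E_k^\otimes$ to that $\infty$-category for which the inert maps induce equivalences $Y\langle m\rangle\simeq Y\langle 1\rangle^m$. We regard $\E_k$-monoidal $\infty$-categories as $\E_k$-monoids in $\Cat$, and $\E_k$-monoidal functors as natural transformations between them \cite[\S2.4.2]{HA}. In particular, monoidal functors are always strong. Two facts are immediate from the definition:
\begin{itemize}
\item a functor that preserves finite products preserves $\E_k$-monoids;
\item an objectwise pullback of $\E_k$-monoids is an $\E_k$-monoid.
\end{itemize}
For example, composing with $(-)^\op\colon\Cat\to\Cat$ gives the opposite monoidal structure.

\begin{prop}[{\cite[2.2.4.1, 2.2.4.9]{HA}}]\label{prop:envelope}
There is an $\E_k$-monoidal $\infty$-category $\J_k$ with an $\E_k$-algebra $t$ such that, for every $\E_k$-monoidal $\D$, evaluation at $t$ is an equivalence
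\[
\Fun^\otimes(\J_k,\D)\simeq\Alg_{\E_k}(\D).
\]
The underlying $\infty$-category of $\J_k$ is the full subcategory of $(\E_k^\otimes)_{/\langle1\rangle}$ on the active morphisms, and $t$ is the identity of $\langle 1\rangle$. In particular $t$ is terminal in $\J_k$.
\end{prop}

Here $\J_k$ is the $\E_k$-monoidal envelope of $\E_k^\otimes$. For instance, $\J_1$ is the category of finite linearly ordered sets and $\J_\infty$ is the category of finite sets. The functor attached to an algebra $A$ sends an active morphism $\langle m\rangle\to\langle1\rangle$ to the corresponding power $A^{\otimes m}$.

\begin{prop}[{\cite[4.2.3.2]{HA}}]\label{prop:restriction}
Let $\D$ be monoidal, and let $\LMod(\D)$ be the $\infty$-category of pairs $(A,M)$ with $A$ an algebra and $M$ a left $A$-module. The projection $\LMod(\D)\to\Alg(\D)$ is a cartesian fibration. A morphism $(A,M)\to(B,N)$ is cartesian exactly when $M\to N$ is an equivalence in $\D$.
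\end{prop}

\begin{prop}[{\cite[5.2.7.12]{HTT}}]\label{prop:reflective}
Suppose that $L\colon\R\to\R_0$ has a fully faithful right adjoint. For every $\T$, composition with $L$ identifies $\Fun(\R_0,\T)$ with the full subcategory of $\Fun(\R,\T)$ on the functors that invert every morphism inverted by $L$.
\end{prop}

\section{Coalgebra}\label{sec:coalgebra}

\begin{defi}
For $\D$ an $\E_j$-monoidal $\infty$-category, put $\CoAlg_{\E_j}(\D)=\Alg_{\E_j}(\D^\op)^\op$, omitting the subscript when $j=1$. For $\D$ monoidal, put $\LCoMod(\D)=\LMod(\D^\op)^\op$. The two projections from pairs $(A,M)$ form a span
\begin{equation}\label{eq:span}
\CoAlg(\D)\xleftarrow{\ p\ }\LCoMod(\D)\xrightarrow{\ u\ }\D .
\end{equation}
The fiber of $p$ over $A$ is $\LCoMod_A(\D)$. Comodules over an $\E_j$-coalgebra are comodules over its underlying $\E_1$-coalgebra.
\end{defi}

\begin{rem}\label{rem:span}
The span \eqref{eq:span} is natural in $\D$. It preserves finite products in $\D$, as do $\Alg_{\E_j}$ and $\CoAlg_{\E_j}$, since an operad map into a product is a pair of operad maps. By Proposition \ref{prop:restriction} applied to $\D^\op$, the functor $p$ is a cocartesian fibration, and its cocartesian morphisms are exactly those inverted by $u$.
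\end{rem}

\subsection{Bialgebras}

\begin{defi}
A \emph{$(j,k)$-monoidal $\infty$-category} is a functor
\[
\C(-,-)\colon\E_j^\otimes\times\E_k^\otimes\to\Cat
\]
that is a monoid in each variable. We write $\C$ for its value at $(\langle1\rangle,\langle1\rangle)$.
\end{defi}

If $j+k\leq n$, an $\E_n$-monoidal $\infty$-category is $(j,k)$-monoidal by restriction along the bifunctor $\E_j^\otimes\times\E_k^\otimes\to\E_n^\otimes$ of \cite[5.1.2.1]{HA}. The resulting $\E_j$- and $\E_k$-monoidal structures on $\C$ are the usual ones, because coordinate inclusions into $\E_n$ from a given lower dimension are homotopic by rotation. When $n=\infty$ the bifunctor comes from the smash product, and $j$ and $k$ are arbitrary.

A $(j,k)$-monoidal $\infty$-category is an $\E_k$-monoid in $\E_j$-monoidal $\infty$-categories, and vice versa. By Remark \ref{rem:span}, $\CoAlg_{\E_j}(\C)$ is therefore $\E_k$-monoidal and $\Alg_{\E_k}(\C)$ is $\E_j$-monoidal. These are the pointwise structures obtained from \cite[3.2.4.3]{HA}, written as functors rather than fibrations (cf.~\cite[\S\S2.3--2.4]{Tor}).

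\begin{defi}[{\cite[3.5]{Bea}}]
A \emph{$(j,k)$-bialgebra} in $\C$ is an object of $\Alg_{\E_k}(\CoAlg_{\E_j}(\C))$.
\end{defi}

\subsection{Tensor Products of Comodules and Modules}

For a functor $V\colon\R\to\C$, let $\W=\R\times_\C\C^\simeq$ be the subcategory of morphisms inverted by $V$, and let $|\W|$ be its groupoid completion. Write
\[
\R[V^{-1}]=\R\amalg_\W|\W|
\]
for the localization at $\W$. Thus $\Fun(\R[V^{-1}],\T)$ is the full subcategory of $\Fun(\R,\T)$ on the functors inverting $\W$. The map $\W\to\C^\simeq$ extends uniquely over $|\W|$, so $V$ has a factorization
\begin{equation}\label{eq:factor}
\R\longrightarrow\R[V^{-1}]\longrightarrow\C
\end{equation}
that is functorial in $V$.

\begin{lem}\label{lem:localize}
If $V$ is an $\E_k$-monoidal functor, then \eqref{eq:factor} is a diagram of $\E_k$-monoidal $\infty$-categories and $\E_k$-monoidal functors.
\end{lem}

\begin{proof}
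An $\E_k$-monoidal functor is an $\E_k$-monoid in $\Fun(\Delta^1,\Cat)$. So it suffices to show that \eqref{eq:factor}, as a functor $\Fun(\Delta^1,\Cat)\to\Fun(\Delta^2,\Cat)$, preserves finite products. Only the middle term needs checking, and the empty product is clear. Given $V$ and $V'$, currying identifies $\Fun(\R[V^{-1}]\times\R'[V'^{-1}],\T)$ with the full subcategory of functors $\R\times\R'\to\T$ that invert all $(w,\id)$ and $(\id,w')$, for $w$ in $\W$ and $w'$ in $\W'$. These are the functors that invert all $(w,w')$, that is, all morphisms inverted by $V\times V'$.
\end{proof}

\begin{lem}\label{lem:fiber}
Let $\pi\colon\R\to\J$ be a cocartesian fibration, where $\J$ has a terminal object $t$. Suppose that $V\colon\R\to\C$ inverts exactly the $\pi$-cocartesian morphisms. Then the inclusion of the fiber $i\colon\R_t\to\R$ induces an equivalence $\R_t\simeq\R[V^{-1}]$. Under this equivalence the localization functor is $L\colon\R\to\R_t$, cocartesian transport to $t$.
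\end{lem}

\begin{proof}
Since $t$ is terminal, $i$ is fully faithful. For $r\in\R$, let $\eta\colon r\to Lr$ be a cocartesian lift of $\pi r\to t$. For $s\in\R_t$, the map $\eta^*\colon\Map(Lr,s)\to\Map(r,s)$ is a base change of $\Map(t,t)\to\Map(\pi r,t)$. The latter two spaces are contractible, so $\eta^*$ is an equivalence. Hence $L$ is left adjoint to $i$, with unit $\eta$.

As $V$ inverts $\eta$, we have $V\simeq ViL$. Also $Vi$ is conservative, because a cocartesian morphism in a fiber is an equivalence. So $V$ and $L$ invert the same morphisms. By Proposition \ref{prop:reflective}, $L$ identifies $\R_t$ with $\R[V^{-1}]$, and $Li\simeq\id$ finishes the proof.
\end{proof}

\begin{thm}\label{thm:main}
Let $j,k\geq1$ and let $\C$ be $(j,k)$-monoidal, for instance $\E_n$-monoidal with $j+k\leq n$. For every $(j,k)$-bialgebra $H$ in $\C$, there is an $\E_k$-monoidal structure on $\LCoMod_H(\C)$ for which the forgetful functor $U\colon\LCoMod_H(\C)\to\C$ is $\E_k$-monoidal.
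\end{thm}

\begin{proof}
Restricting along $\E_1^\otimes\to\E_j^\otimes$, we may assume $j=1$. Then $\C$ is an $\E_k$-monoid in monoidal $\infty$-categories, so by Remark \ref{rem:span} the functors $p$ and $u$ in \eqref{eq:span} are $\E_k$-monoidal. By Proposition \ref{prop:envelope}, $H=h(t)$ for an $\E_k$-monoidal functor $h\colon\J_k\to\CoAlg(\C)$. Hence the pullback
\[
\R=\J_k\times_{\CoAlg(\C)}\LCoMod(\C)
\]
is $\E_k$-monoidal, and so is the functor $V\colon\R\to\C$ induced by $u$. By Lemma \ref{lem:localize}, $\R[V^{-1}]\to\C$ is an $\E_k$-monoidal functor.

Now forget the $\E_k$-monoidal structures. The projection $\R\to\J_k$ is a base change of $p$. It is therefore a cocartesian fibration whose cocartesian morphisms are those inverted by $V$. Its fiber over $t$ is $\LCoMod_H(\C)$, on which $V$ restricts to $U$. By Lemma \ref{lem:fiber}, the functor $\R[V^{-1}]\to\C$ is equivalent to $U$.
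\end{proof}

\begin{cor}\label{cor:modules}
Under the same hypotheses, there is an $\E_j$-monoidal structure on $\LMod_H(\C)$ for which the forgetful functor $\LMod_H(\C)\to\C$ is $\E_j$-monoidal.
\end{cor}

\begin{proof}
By Proposition \ref{prop:exchange}, $H$ is an $\E_j$-coalgebra in $\Alg_{\E_k}(\C)$, with the same underlying algebra. Equivalently, it is an $\E_j$-algebra in $\CoAlg_{\E_k}(\C^\op)$. This is a $(k,j)$-bialgebra in the $(k,j)$-monoidal $\infty$-category $(b,a)\mapsto\C(a,b)^\op$. Apply Theorem \ref{thm:main} to $\LCoMod_H(\C^\op)=\LMod_H(\C)^\op$ and take opposites.
\end{proof}

\begin{rem}\label{rem:formula}
The proof also computes the tensor product. Write $\odot$ for the product on $\C$ used to define comodules, and $\otimes$ for a binary operation of the $\E_k$-structure. The functor $\otimes\colon\C\times\C\to\C$ is monoidal for $\odot$. Let $\tau$ be its structure equivalence, which in the $\E_n$-monoidal case is the twist of the two middle factors.

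Since $L$ is $\E_k$-monoidal and $Li\simeq\id$, the tensor product of $H$-comodules $M$ and $N$ is $L(iM\otimes iN)$. The object $iM\otimes iN$ lies over $t\otimes t$. It is the $H\otimes H$-comodule $M\otimes N$, with coaction $\tau\circ(\rho_M\otimes\rho_N)$. The functor $L$ corestricts it along $h(t\otimes t\to t)$, which is the multiplication $\mu$ of $H$. So the coaction on the tensor product is
\begin{align*}
M\otimes N&\xrightarrow{\rho_M\otimes\rho_N}(H\odot M)\otimes(H\odot N)\\
&\xrightarrow{\ \tau\ }(H\otimes H)\odot(M\otimes N)\xrightarrow{\mu\odot\id}H\odot(M\otimes N).
\end{align*}
In the same way, the unit is $1_\C$ with coaction given by the unit of $H$. Reversing the arrows, $H$ acts on a tensor product of modules by the comultiplication, then the twist, then the two actions.
\end{rem}

\begin{rem}
The structure in Theorem \ref{thm:main} agrees with Beardsley's. Indeed, by \cite[7.3.2.7]{HA} the $\E_k$-monoidal functor $L$ has a right adjoint relative to $\E_k^\otimes$. This adjoint is fully faithful, since the counit is an equivalence. It therefore identifies $\LCoMod_H(\C)^\otimes$ with the full suboperad of $\R^\otimes$ on the objects over $t$. As $t$ is terminal, the full suboperad of $\J_k^\otimes$ on $t$ is $\E_k^\otimes$. Hence $\LCoMod_H(\C)^\otimes$ is the pullback of $\LCoMod(\C)^\otimes$ along $H\colon\E_k^\otimes\to\CoAlg(\C)^\otimes$, as in \cite[3.18]{Bea}.
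\end{rem}

\appendix

\section{Two equivalent notions of bialgebra}\label{app}

For functors $F,G\colon S\to\Cat$, let $\Nat(F,G)$ be the $\infty$-category of natural transformations, characterized by
\[
\Map(K,\Nat(F,G))\simeq\Map_{\Fun(S,\Cat)}(K\times F,G).
\]
When $F$ and $G$ are $\E_k$-monoidal $\infty$-categories, this is $\Fun^\otimes(F,G)$. The characterization shows that $\Nat(F,G)^\op\simeq\Nat(F^\op,G^\op)$.

\begin{prop}\label{prop:exchange}
For a $(j,k)$-monoidal $\infty$-category $\C$ there is an equivalence
\[
\Alg_{\E_k}(\CoAlg_{\E_j}(\C))\simeq\CoAlg_{\E_j}(\Alg_{\E_k}(\C))
\]
that preserves underlying $\E_k$-algebras and underlying $\E_j$-coalgebras.
\end{prop}

\begin{proof}
Proposition \ref{prop:envelope} gives natural equivalences
\[
\Alg_{\E_k}(-)\simeq\Nat(\J_k,-),\qquad\CoAlg_{\E_j}(-)\simeq\Nat(\J_j^\op,-).
\]
Thus a functor from $K$ to the left side of the proposed equivalence is a family of functors
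\[
K\times\J_k(b)\longrightarrow\Nat(\J_j^\op,\C(-,b)),
\]
natural in $b\in\E_k^\otimes$. The adjunction between $-\times\J_j^\op$ and $\Nat(\J_j^\op,-)$ induces an adjunction on $\E_k^\otimes$-indexed diagrams. It identifies the space of such families with the space of natural transformations
\[
K\times\J_j(a)^\op\times\J_k(b)\longrightarrow\C(a,b),\qquad (a,b)\in\E_j^\otimes\times\E_k^\otimes.
\]
Treating the variables in the other order identifies the space of functors from $K$ to the right side with this same space. Both identifications are natural in $K$, so the Yoneda lemma gives the equivalence. On both sides, the underlying algebra is obtained by evaluating at $t\in\J_j\langle1\rangle$, and the underlying coalgebra by evaluating at $t\in\J_k\langle1\rangle$.
\end{proof}

\end{document}
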